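# Geometric phases of vortices and sound in a trapped superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the geometric phase of freely moving vortices directly from the Gross–Pitaevskii equation in the Thomas–Fermi limit. Polkinghorne, Groszek and Simula [arXiv:2101.07438] found numerically that an orbiting vortex has the Haldane–Wu phase $2\pi N_{\mathcal C}$, once an edge current and a displacement current are included. We prove that the general law is $\gamma=2\pi N_{\mathcal C}+E_{\rm sound}T/\hbar$ modulo $2\pi N$, with an error per atom that vanishes in the limit. Here $N$ is the atom number, $T$ is the elapsed time and $E_{\rm sound}$ is the energy in collective modes. The law holds for any fixed number of unit vortices, for open or closed paths, and in traps with no symmetry. The acoustic term is gauge invariant and can cancel the Haldane–Wu phase entirely.

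---

Part of the phase acquired by an evolving quantum state depends only on its path in state space. This is true of adiabatic cycles [1], of fast cycles [2] and of paths that do not close [3]. For a superfluid vortex carried around a loop $\mathcal C$, Haldane and Wu [4] obtained the value $2\pi N_{\mathcal C}$, where $N_{\mathcal C}$ counts the enclosed atoms. The same phase underlies the transverse force on a vortex [5]. In these arguments the vortex is transported adiabatically.

A vortex in a trapped condensate moves by itself. Polkinghorne, Groszek and Simula [6] simulated one on a circular orbit and found a phase that counted the atoms outside the orbit. They restored agreement with Ref. [4] by identifying a vortex edge current and a superfluid displacement current. The electrodynamic description that they used has since been developed further [7].

Rigorous work has concentrated on the motion of the vortices, both in uniform fluids [8,9] and in traps. The closest result is that of Jerrard and Smets [10]. They proved that trapped vortices follow density contours when all other excitations have negligible energy compared with the vortices. Their theorem concerns the vorticity, which is insensitive to the global phase. To our knowledge, the geometric phase has not been derived from the trapped dynamics, even in the absence of sound.

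Here we derive it, allowing sound whose energy is comparable to that of the vortices. We obtain (i) *a proof of the Haldane–Wu law for free vortices*, and (ii) *an acoustic contribution of the same order*, which is absent from Refs. [4,6].

Consider $N$ atoms of mass $m$ with two-dimensional coupling constant $g$, and put $\varepsilon^2=\hbar^2/mgN$ and $\Lambda=\ln(1/\varepsilon)$. With $\hbar=m=1$ and lengths scaled to the cloud, the Gross–Pitaevskii equation (GPE) is

$$
i\partial_t\psi=H\psi,\qquad H=-\tfrac12\nabla^2+\varepsilon^{-2}\left(|\psi|^2+V-\mu\right),\qquad \int|\psi|^2=1. \tag{1}
$$

The trap $V$ is smooth, tends to infinity, and has bounded derivatives of order two and higher. The Thomas–Fermi density $n=\max(\mu-V,0)$ is normalised to one, which fixes $\mu$. We assume that the cloud $D=\{n>0\}$ is connected and that $\nabla V\neq0$ wherever $V=\mu$. Anisotropic and ring-shaped clouds are included. We write

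$$
\rho=|\psi|^2,\qquad \sigma=(\rho-n)/\varepsilon,\qquad \mathbf J={\rm Im}(\psi^*\nabla\psi).
$$

The initial states satisfy three conditions as $\varepsilon\to0$. The symbol $\rightharpoonup$ denotes convergence against smooth test functions, here supported in $D$.

**(a) Vortices.** ${\rm curl}(\mathbf J/n)\rightharpoonup2\pi\sum_jq_j\delta_{\mathbf R_j(0)}$, for finitely many distinct points of $D$ and charges $q_j=\pm1$.

**(b) Sound.** $\sigma/\sqrt\Lambda\rightharpoonup\sigma_0$ and $\mathbf J/\sqrt\Lambda\rightharpoonup n\nabla\varphi_0$, with $s=\frac12\int_D(\sigma_0^2+n|\nabla\varphi_0|^2)$ finite.

**(c) Energy.** The energy per atom exceeds that of the ground state by at most $\Lambda[e_v+s+o(1)]$, where $e_v=\pi\sum_jn(\mathbf R_j(0))$.

Thus the vortices carry the energy $E_{\rm vortex}=N\Lambda e_v$ and the sound carries $E_{\rm sound}=N\Lambda s$. The case $s=0$ is the energy regime of Ref. [10]. Imprinting vortices together with any smooth phase pattern $\sqrt\Lambda\varphi_0$ gives such states; see Eq. (S2). Nothing is assumed about the solution at later times.

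In the slow time $\tau=\Lambda t$, define paths by

$$
\frac{d\mathbf R_j}{d\tau}=-\frac{q_j}{2}\nabla^\perp\ln n(\mathbf R_j),\qquad \nabla^\perp=(-\partial_y,\partial_x). \tag{2}
$$

Fix any $\tau_*$ up to which these points remain distinct. Put $T=\tau_*/\Lambda$, and let $\mathcal C$ be the union of the paths. With $\theta$ the polar angle, define

$$
\vartheta(\mathbf r)=\sum_jq_j\int_0^{\tau_*}\partial_\tau\theta(\mathbf r-\mathbf R_j)\,d\tau,\qquad N_{\mathcal C}=-\frac{N}{2\pi}\int n\vartheta. \tag{3}
$$

For closed paths, $N_{\mathcal C}$ is the signed number of enclosed atoms. In our convention a clockwise circuit of a positive vortex counts positively.

Two further quantities are needed. The first is the dynamical phase $-\beta$, where $\beta=\int_0^T\langle\psi|H|\psi\rangle dt$. The second is the change $\Phi$ in the potential flow. Subtract the vortex part from the change in current:

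$$
\mathbf w=\mathbf J(T)-\mathbf J(0)-n\mathbf u,\qquad \mathbf u=\sum_jq_j\big[\nabla\theta(\mathbf r-\mathbf R_j)\big]_{\tau=0}^{\tau_*}.
$$

Then $\Phi$ solves $\nabla\cdot(n\nabla\Phi)=\nabla\cdot\mathbf w$ with $\int n\Phi=0$, in the weak sense of Eq. (S13). It depends only on the initial and final flows, and so contains no information about the global phase.

**Theorem.** *Under conditions (a)–(c), the vortices follow Eq. (2), and as $\varepsilon\to0$,*

$$
\left\|e^{i\beta}\psi(T)-e^{i(\gamma/N+\vartheta+\Phi)}\psi(0)\right\|_{L^2(D)}\to0, \tag{4}
$$

*where $\gamma/N=-\int n\vartheta+s\tau_*$. In physical units,*

$$
\boxed{\;\gamma=2\pi N_{\mathcal C}+E_{\rm sound}T/\hbar.\;} \tag{5}
$$

The proof is given in the Supplementary material. Its main difficulty is that $\beta$ contains the term $\varepsilon^{-2}\iint n(\rho-n)$, so density changes far too small to be controlled by the energy shift the phase by order one. We determine this term from the momentum balance, and show that the contributions of the condensate edge and of the vortex self-energy cancel. We then prove a Josephson relation [11] that converts the result into a statement about $\psi$. This step allows for short-lived vortex pairs, which the energy condition does not exclude.

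Suppose first that the evolution is cyclic, $\psi(T)=e^{i\alpha}\psi(0)$. Then $\mathbf w=0$, $\Phi=0$ and $e^{i\vartheta}=1$. Equation (4) shows that the Aharonov–Anandan phase per atom, $\alpha+\beta$, tends to $\gamma/N$ modulo $2\pi$. For a general evolution it gives the overlap that defines the open-path phase [3],

$$
e^{i\beta}\langle\psi(0)|\psi(T)\rangle=e^{i\gamma/N}\int ne^{i(\vartheta+\Phi)}+o(1).
$$

The phase computed in Ref. [6] is a sum of overlaps between successive states, which equals $N\beta$ up to an overall sign convention. For a cycle, the theorem gives

$$
N\beta=2\pi N_{\mathcal C}+2\pi Np-N\alpha+E_{\rm sound}T/\hbar+o(N),\qquad p\in\mathbb Z. \tag{6}
$$

The term $2\pi Np$ is what a vortex contributes by circling the whole cloud, and corresponds to the edge current. The term $-N\alpha$ depends on the reference chemical potential, and corresponds to the displacement current. For one counterclockwise orbit without sound, $\alpha=0$ and $p=1$ give $2\pi N_{\rm out}$, where $N_{\rm out}$ is the number of atoms outside the orbit. This is the count seen in Ref. [6]. Both terms drop out of the gauge invariant factor $e^{i(\alpha+\beta)}$, whereas the acoustic term remains.

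The sound considered here has a relative density amplitude of order $\varepsilon\sqrt\Lambda$. In the limit it changes neither the density nor the vortex paths, yet it shifts $\gamma/N$ by the arbitrary amount $s\tau_*$. Hence the limiting paths and density alone cannot determine the geometric phase.

As an example, take $V=r^2/2$ and one positive vortex at radius $r_v$. Equation (2) gives the period $\tau_*=4\pi n(r_v)$, and $N_{\rm out}/N=\pi n(r_v)^2=(1-r_v^2/R_{\rm TF}^2)^2$. Over one orbit,

$$
\gamma\equiv2\pi N_{\rm out}\left(1+\frac{2E_{\rm sound}}{E_{\rm vortex}}\right)\pmod{2\pi N}. \tag{7}
$$

At $r_v=0.3R_{\rm TF}$, sound with about a tenth of the vortex energy cancels the Haldane–Wu phase.

The acoustic term has the form known for a coherent state of a harmonic oscillator [12], and in this trap its coefficient can be checked at every $\varepsilon$. Let $\psi$ be any solution with its centre of mass at rest at the origin, and let $\ddot{\mathbf X}=-\mathbf X/\varepsilon^2$. Then $e^{i\dot{\mathbf X}\cdot(\mathbf r-\mathbf X/2)}\psi(\mathbf r-\mathbf X,t)$ is also a solution [13]. Its value of $\langle H\rangle$ is larger by $E_X=\dot X^2/2+X^2/2\varepsilon^2$. After a whole number of trap periods, the same unitary displacement acts on the initial and final states. The geometric phase per atom is therefore larger by exactly $E_XT$, as Eq. (5) requires.

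The theorem has limits. It gives no convergence rate, so corrections may be appreciable at the value $\Lambda\approx3$ used in Ref. [6]. It concerns the phase of the order parameter, and does not fix an $N$-body phase modulo $2\pi$. It does not cover vortex collisions, energy of order $\Lambda$ at wavelengths that shrink with $\varepsilon$, or a moat that disconnects the cloud.

In summary, the geometric phase of a trapped condensate in the Thomas–Fermi limit is the sum of the Haldane–Wu phase and an acoustic phase. A measurement of the former therefore requires either that the sound energy be small compared with the vortex energy, or that it be measured and its contribution subtracted.

## References

1. M. V. Berry, Proc. R. Soc. A **392**, 45 (1984).
2. Y. Aharonov and J. Anandan, Phys. Rev. Lett. **58**, 1593 (1987).
3. J. Samuel and R. Bhandari, Phys. Rev. Lett. **60**, 2339 (1988).
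4. F. D. M. Haldane and Y.-S. Wu, Phys. Rev. Lett. **55**, 2887 (1985).
5. D. J. Thouless, P. Ao, and Q. Niu, Phys. Rev. Lett. **76**, 3758 (1996).
6. R. E. S. Polkinghorne, A. J. Groszek, and T. P. Simula, arXiv:2101.07438.
7. S.-H. Shinn and A. del Campo, arXiv:2411.14302.
8. J. E. Colliander and R. L. Jerrard, Int. Math. Res. Not. **1998**, 333; F.-H. Lin and J. X. Xin, Commun. Math. Phys. **200**, 249 (1999).
9. M. del Pino, R. Juneman, and M. Musso, arXiv:2507.18590.
10. R. L. Jerrard and D. Smets, arXiv:1301.5213, Theorem 1.
11. P. W. Anderson, Rev. Mod. Phys. **38**, 298 (1966).
12. S. Chaturvedi, M. S. Sriram, and V. Srinivasan, J. Phys. A **20**, L1071 (1987).
13. J. F. Dobson, Phys. Rev. Lett. **73**, 2244 (1994).
14. T. Cazenave, *Semilinear Schrödinger Equations* (AMS, 2003).
15. M. S. Baouendi and C. Goulaouic, Arch. Ration. Mech. Anal. **34**, 361 (1969).
16. S. Stringari, Phys. Rev. Lett. **77**, 2360 (1996).
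17. R. L. Jerrard and H. M. Soner, Calc. Var. Partial Differ. Equ. **14**, 151 (2002).
18. E. M. Stein, *Harmonic Analysis* (Princeton, 1993), Chaps. I and VI.
19. P.-L. Lions and N. Masmoudi, J. Math. Pures Appl. **77**, 585 (1998); for the GPE, C.-K. Lin and K.-C. Wu, arXiv:1512.00310.
20. F. Dalfovo, L. Pitaevskii, and S. Stringari, Phys. Rev. A **54**, 4213 (1996).

# Supplementary material

Constants $C$ are independent of $\varepsilon$. We write $\|\cdot\|_p$ for the $L^p$ norm, $I$ for the unit matrix, and $\nabla\mathbf Y:\Pi=\sum_{ab}\partial_aY_b\,\Pi_{ab}$. Smooth test functions and fields on $\overline D$ are extended smoothly to the plane with compact support.

## Published results used

Finite-energy solutions of Eq. (1) exist for all time and obey the usual conservation laws [14]. We use three further results.

**(R1) Degenerate elliptic regularity [15].** The space of functions with $\int_Dn(h^2+|\nabla h|^2)<\infty$ embeds compactly in $L^2(D)$. If $h$ lies in this space and $\nabla\cdot(n\nabla h)\in H^l(D)$, then $h\in H^{l+1}(D)$.

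Consequently $L^2(D)$ has an orthonormal basis consisting of a constant and functions $f_k\in C^\infty(\overline D)$ with

$$
-\nabla\cdot(n\nabla f_k)=\omega_k^2f_k,\qquad\omega_k>0.
$$

These are the collective modes [16]. Also, $\nabla\cdot(n\nabla h)=f$ has a solution in $C^\infty(\overline D)$ for every $f\in C^\infty(\overline D)$ of zero integral. Its gradient is unique and depends continuously on $f$.

**(R2) Vortex energy [17].** Suppose that $\Lambda^{-1}\int[\frac12|\nabla u|^2+(1-|u|^2)^2/4\varepsilon^2]$ is bounded on a disk. Then any limit of ${\rm curl\,Im}(u^*\nabla u)$ is a finite sum $2\pi\sum d_i\delta_{\mathbf b_i}$ with integer $d_i$. The lower limit of the stated energy is at least $\pi\sum|d_i|$.

Replacing $\varepsilon$ by $\lambda\varepsilon$ and then letting $\lambda\to\infty$ shows that the gradient term alone obeys this bound. We apply it to $u=\psi/\sqrt n$ on small disks. A limiting vortex of charge $d$ at $\mathbf b$ then gives a point mass of at least $\pi|d|n(\mathbf b)$ in any limit of $|\nabla\psi|^2/2\Lambda$.

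**(R3) Calderón–Zygmund bound [18].** Pseudodifferential operators $\mathcal L$ with symbols in a bounded subset of $S^0_{1,0}$ satisfy ${\rm area}\{|\mathcal Lf|>\lambda\}\le C\|f\|_1/\lambda$, with a common constant.

## Gross–Pitaevskii conservation laws

Let $W=\max(V-\mu,0)$, and define the stress tensor

$$
\Pi={\rm Re}(\nabla\psi^*\otimes\nabla\psi)+\left(\tfrac12\sigma^2+W\rho/\varepsilon^2\right)I.
$$

Up to an additive constant, the conserved energy per atom is $E=\frac12\int{\rm tr}\,\Pi$.

After normalisation, the trial function $\min(\sqrt n,\varepsilon^{-1/3}n)$ has energy

$$
\int_{n>\varepsilon^{2/3}}\frac{|\nabla n|^2}{8n}+O(1)=e_0\Lambda+O(1),\qquad e_0=\frac1{12}\oint_{\partial D}\kappa\,dl,
$$

where $\kappa=|\nabla V|$. This is the familiar logarithmic edge energy [20]. Condition (c) therefore gives

$$
E/\Lambda\le e_0+e_v+s+o(1). \tag{S1}
$$

Hence $\|\nabla\psi\|_2$ and $\|\sigma\|_2$ are $O(\sqrt\Lambda)$ at all times. It follows that $\rho\to n$ in $L^2$, and also in $L^1$ because both have unit mass.

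Equation (S8) below, which uses only the bound $E=O(\Lambda)$, shows that the ground state energy is $e_0\Lambda+o(\Lambda)$. For any $\varphi_0\in C^\infty(\overline D)$, conditions (a)–(c) are therefore met, with $\sigma_0=0$, by

$$
\psi(0)\propto\min(\sqrt n,\varepsilon^{-1/3}n)\,e^{i\sqrt\Lambda\varphi_0}\prod_j\min\!\left(1,\frac{|\mathbf r-\mathbf R_j|}{\varepsilon}\right)e^{iq_j\theta(\mathbf r-\mathbf R_j)}. \tag{S2}
$$

Indeed, the potential terms in $E$ are $O(1)$, and the cross terms in the kinetic energy are $O(\sqrt\Lambda)$.

The continuity equation is $\varepsilon\partial_t\sigma=-\nabla\cdot\mathbf J$. The momentum equation is

$$
\partial_t\mathbf J+\nabla\cdot{\rm Re}(\nabla\psi^*\otimes\nabla\psi)-\tfrac14\nabla\nabla^2\rho+\varepsilon^{-2}\rho\nabla(\rho+V)=0.
$$

Test it against a smooth, compactly supported field $\mathbf Y$. Using $\int\nabla\cdot(n^2\mathbf Y)=0$, we obtain

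$$
\frac d{dt}\int\mathbf Y\cdot\mathbf J=\int\nabla\mathbf Y:\Pi+\frac1\varepsilon\int\sigma\,\nabla\cdot[(\mu-V)\mathbf Y]-\frac14\int\rho\,\nabla^2\nabla\cdot\mathbf Y. \tag{S3}
$$

The last term is $O(1)$, so its integral up to time $T$ tends to zero.

Outside $D$ we have $\sigma=\rho/\varepsilon$. There, any bounded smooth function $h$ that vanishes on $\partial D$ satisfies $|h|\le CW$. Thus

$$
\frac1\varepsilon\int_{\mathbb R^2\setminus D}|\sigma h|\le C\int\frac{W\rho}{\varepsilon^2}=O(\Lambda). \tag{S4}
$$

Together with $\int\sigma=0$, this shows that weak limits of $\sigma/\sqrt\Lambda$ vanish outside $D$ and have zero integral.

## Following the sound

This section adapts the acoustic filtering method [19]. Let $(\sigma_s,\varphi_s)$ be the linear wave

$$
\varepsilon\partial_t\sigma_s=-\nabla\cdot(n\nabla\varphi_s),\qquad\varepsilon\partial_t\varphi_s=-\sigma_s,
$$

with initial data $(\sigma_0,\varphi_0)$. Its mode amplitudes have constant moduli. Hence $(\sigma_s,\sqrt n\nabla\varphi_s)$, extended by zero outside $D$, stays in a compact subset of $L^2$. It is approximated by finite mode sums uniformly in time.

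Put $\mathbf m=\mathbf J/\sqrt\rho$, with $\mathbf m=0$ where $\rho=0$. We claim that, at each fixed $\tau$,

$$
\sigma'=\frac{\sigma}{\sqrt\Lambda}-\sigma_s\rightharpoonup0,\qquad\mathbf m'=\frac{\mathbf m}{\sqrt\Lambda}-\sqrt n\nabla\varphi_s\rightharpoonup0\quad\text{in }L^2(D). \tag{S5}
$$

To see this, set $z_k=\Lambda^{-1/2}\int(\sigma f_k+i\mathbf J\cdot\nabla f_k/\omega_k)$. The continuity equation and Eqs. (S3) and (S4) give

$$
\dot z_k=-i\omega_kz_k/\varepsilon+O(\sqrt\Lambda).
$$

Therefore $z_k(t)=e^{-i\omega_kt/\varepsilon}z_k(0)+O(\Lambda^{-1/2})$ for $t\le T$. Each mode agrees in the limit with the linear wave.

Since $\sqrt\rho\to\sqrt n$ in $L^2$, any weak limit of $\mathbf J/\sqrt\Lambda$ in the plane has the form $n\mathbf v$, with $\int n|\mathbf v|^2<\infty$. If $\mathbf Y$ is supported in $D$ and $\nabla\cdot(n\mathbf Y)=0$, Eq. (S3) shows that $\int\mathbf Y\cdot\mathbf J$ changes by only $O(1)$. Thus $\int n\mathbf Y\cdot\mathbf v=\int n\mathbf Y\cdot\nabla\varphi_0=0$ for all such $\mathbf Y$. So $\mathbf v$ is a gradient, even when $D$ has holes. Completeness of the modes now gives Eq. (S5).

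The stress of the linear wave is $\Pi_s=n\nabla\varphi_s\otimes\nabla\varphi_s+\frac12\sigma_s^2I$. Let a bar denote the long-time average. The average of $\Pi_s$ over any fixed interval of $\tau$ tends to $\overline\Pi_s$ in $L^1$. Define $K=\frac12\tau_*\overline{|\nabla\varphi_s|^2}$. Equipartition in each mode gives

$$
\int\overline{\sigma_s^2}=s,\qquad\int nK=\tfrac12s\tau_*. \tag{S6}
$$

For a finite mode sum, the wave equation implies

$$
\nabla\cdot\Pi_s=\tfrac12n\nabla|\nabla\varphi_s|^2-\varepsilon\partial_t(\sigma_s\nabla\varphi_s).
$$

Averaging and integrating by parts gives, for every smooth $\mathbf Y$ tangent to $\partial D$,

$$
\tau_*\int_D\nabla\mathbf Y:\overline\Pi_s=\int_DK\,\nabla\cdot(n\mathbf Y). \tag{S7}
$$

This extends to infinite sums because $|\nabla\cdot(n\mathbf Y)|\le Cn$.

## Stress at the condensate edge

Let $\boldsymbol\nu$ be the inward normal, and define the measure $\Pi_e=\frac16\kappa\,\boldsymbol\nu\otimes\boldsymbol\nu\,dl$ on $\partial D$. It satisfies $\frac12\int{\rm tr}\,\Pi_e=e_0$. For every smooth, compactly supported field $\mathbf X$,

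$$
\liminf\frac1\Lambda\int(\mathbf X\cdot\nabla\sqrt\rho)^2\ge\int\mathbf X\cdot\Pi_e\mathbf X. \tag{S8}
$$

To prove this, let $\chi$ be a smooth function of $n/\varepsilon^{2/3}$ that rises from 0 to 1 on $[1,2]$. Put $h=\chi\,\mathbf X\cdot\nabla\sqrt n$. The inequality $a^2\ge2ah-h^2$ gives

$$
\int(\mathbf X\cdot\nabla\sqrt\rho)^2\ge\int(2\chi-\chi^2)(\mathbf X\cdot\nabla\sqrt n)^2-2\int(\sqrt\rho-\sqrt n)\,\nabla\cdot(h\mathbf X).
$$

The first term on the right is $\Lambda\int\mathbf X\cdot\Pi_e\mathbf X+O(1)$. In the second, $|\nabla\cdot(h\mathbf X)|\le Cn^{-3/2}$ and $|\sqrt\rho-\sqrt n|\le\varepsilon|\sigma|/\sqrt n$. It is therefore bounded by $C\varepsilon\|\sigma\|_2(\int_{n>\varepsilon^{2/3}}n^{-4})^{1/2}=O(\sqrt\Lambda)$. This proves Eq. (S8).

Now use ${\rm Re}(\nabla\psi^*\otimes\nabla\psi)=\nabla\sqrt\rho\otimes\nabla\sqrt\rho+\mathbf m\otimes\mathbf m$. By Eq. (S5) and compactness of the linear wave, $\Pi/\Lambda-\Pi_s$ differs by weakly vanishing cross terms from

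$$
\Pi'=\frac{\nabla\sqrt\rho\otimes\nabla\sqrt\rho}{\Lambda}+\mathbf m'\otimes\mathbf m'+\left(\frac{\sigma'^2}{2}+\frac{W\rho}{\varepsilon^2\Lambda}\right)I.
$$

At fixed $\tau$, let $M$ be any weak limit of $M_\varepsilon=\Pi/\Lambda-\Pi_s-\Pi_e$. Equations (S8) and (S1) and result (R2) give, respectively,

$$
M\ge0,\qquad\tfrac12\int{\rm tr}\,M\le e_v,\qquad\tfrac12{\rm tr}\,M(\{\mathbf b\})\ge\pi|d|n(\mathbf b). \tag{S9}
$$

The first is a matrix inequality. The last holds at each limiting vortex $\mathbf b$ of charge $d$.

## Locating the vortices

We control the excess stress by energy conservation, following the strategy of Refs. [8,10]. Take $\mathbf Y=\nabla^\perp\chi/n$ in Eq. (S3), with $\chi\in C_c^\infty(D)$. Then $\nabla\cdot(n\mathbf Y)=0$ and $\int\mathbf Y\cdot\mathbf J=-\int\chi\,{\rm curl}(\mathbf J/n)$. This integral is therefore Lipschitz in $\tau$, uniformly in $\varepsilon$. Along a subsequence, the vorticity converges for every $\tau$ to a weakly continuous limit. By (R2), the limit consists of point vortices.

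We may also assume that $M_\varepsilon(\tau)d\tau\rightharpoonup M(\tau)d\tau$. By Fatou's lemma, Eq. (S9) holds for this $M(\tau)$ at almost every $\tau$.

Suppose that the limiting vortices are the $\mathbf R_j(\tau_1)$ at some time $\tau_1<\tau_*$, as they are at $\tau_1=0$. Surround them by small disjoint disks. For $\tau$ slightly larger than $\tau_1$, continuity gives a vortex $\mathbf b_j(\tau)$ close to each centre. Equation (2) conserves $n(\mathbf R_j)$, so these vortices nearly exhaust the bound $e_v$ in Eq. (S9). There is then no energy for another vortex or a multiple charge in the disks. Thus $\mathbf b_j$ has charge $q_j$, and testing with locally linear $\chi$ shows that it is Lipschitz.

The sound drops out of Eq. (S3) by Eq. (S7). For almost every $\tau$, and all $\chi$ supported in the $j$th disk, we obtain

$$
-2\pi q_j\nabla\chi(\mathbf b_j)\cdot\frac{d\mathbf b_j}{d\tau}=\int\nabla\mathbf Y:M(\tau). \tag{S10}
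$$

Choose $\chi=a^2\chi_1((\mathbf r-\mathbf b_j)/a)$, where $\chi_1$ has compact support and is a quadratic form near the origin. The left side vanishes. As $a\to0$, $\nabla\mathbf Y$ stays bounded and its support shrinks to $\mathbf b_j$, where its value is an arbitrary traceless matrix. Hence $M(\{\mathbf b_j\})$ is a multiple of $I$.

By Eq. (S9), the measure $M-\pi\sum_jn(\mathbf b_j)I\delta_{\mathbf b_j}$ is therefore nonnegative. Half its total trace is at most

$$
\Delta(\tau)=e_v-\pi\sum_jn(\mathbf b_j)\ge0.
$$

Taking $\chi$ linear near $\mathbf b_j$ in Eq. (S10) now gives

$$
\frac{d\mathbf b_j}{d\tau}=-\frac{q_j}2\nabla^\perp\ln n(\mathbf b_j)+O(\Delta).
$$

The leading term conserves $n$, so $d\Delta/d\tau\le C\Delta$. Since $\Delta(\tau_1)=0$, Gronwall's inequality gives $\Delta=0$. Thus $\mathbf b_j=\mathbf R_j$, and no other limiting vortex exists in $D$. Continuation proves Eq. (2) on $[0,\tau_*]$. The limit is unique, so no subsequence is needed.

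We have also identified the integrated stress:

$$
A:=\int_0^T\Pi\,dt\rightharpoonup\tau_*\Pi_e+\tau_*\overline\Pi_s+\pi\sum_j\int_0^{\tau_*}n(\mathbf R_j)I\delta_{\mathbf R_j}\,d\tau. \tag{S11}
$$

At every $\tau$ we have $\frac12\int{\rm tr}\,\Pi'=E/\Lambda-s+o(1)$. By Eq. (S8) and (R2), the first two terms of $\Pi'$ already concentrate $e_0+e_v$ on the edge and the vortices. Equation (S1) leaves room for nothing else. Hence, for any disk $B$ with closure in $D\setminus\mathcal C$,

$$
\frac E\Lambda\to e_0+e_v+s,\qquad\|\sigma'\|_2\to0,\qquad\int\frac{W\rho}{\varepsilon^2\Lambda}\to0,\qquad\|\Pi'\|_{L^1(B)}\to0. \tag{S12}
$$

By dominated convergence in $\tau$, $A\to\tau_*\overline\Pi_s$ in $L^1(B)$.

## Extracting the dynamical phase

For $f\in C_c^\infty(D)$, result (R1) gives a unique smooth gradient field $\mathbf Y_f$ with $\nabla\cdot(n\mathbf Y_f)=f-n\int f$. The potential $\Phi$ is defined by

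$$
\int f\Phi=-\int_D\mathbf Y_f\cdot\mathbf w. \tag{S13}
$$

If $\mathbf w=n\nabla h$, this gives $\Phi=h-\int nh$. In general, choosing $f=\nabla\cdot(n\nabla h)$ with $h\in C_c^\infty(D)$ shows that $\nabla\cdot(n\nabla\Phi)=\nabla\cdot\mathbf w$. Since $\|\mathbf J\|_{4/3}\le\|\psi\|_4\|\nabla\psi\|_2$, interior elliptic regularity gives

$$
\|\Phi\|_{W^{1,4/3}(B)}\le C\|\mathbf w\|_{L^{4/3}(D)}=O(\sqrt\Lambda). \tag{S14}
$$

Let $P=\varepsilon^{-1}\int_0^T\sigma\,dt$. Equation (1) gives $\langle H\rangle=E+\frac12\int\sigma^2+\varepsilon^{-1}\int n\sigma$. By Eqs. (S6) and (S12),

$$
\beta=\int nP+\tau_*\left(e_0+e_v+\tfrac32s\right)+o(1). \tag{S15}
$$

Now take $f$ supported in $B$ with $\int f=1$, and put $\mathbf Y=\mathbf Y_f$. Since $\nabla\cdot(n\mathbf Y)$ vanishes on $\partial D$, this field is tangent there. Integrate Eq. (S3) over time. The exterior part of the $\sigma$ term tends to zero by Eqs. (S4) and (S12). So does the exterior part of $\int\mathbf Y\cdot\mathbf J$, because $\rho=\varepsilon\sigma$ there. Thus

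$$
\int_D\mathbf Y\cdot[\mathbf J(T)-\mathbf J(0)]=\int P(f-n)+\int\nabla\mathbf Y:A+o(1). \tag{S16}
$$

We evaluate the three parts of Eq. (S11) in turn.

*Edge.* Near $\partial D$ we have $\nabla\cdot(n\mathbf Y)=-n$. Its inward normal derivative on $\partial D$ is

$$
2\kappa\,\boldsymbol\nu\cdot\partial_\nu\mathbf Y+\partial_l(\kappa Y_l)=-\kappa,
$$

where $Y_l$ is the tangential component. Integrating around the boundary gives $\int\nabla\mathbf Y:\Pi_e=-e_0$. The edge contributes $-\tau_*e_0$.

*Sound.* By Eq. (S7), the contribution is $\int K(f-n)$.

*Vortices.* On $\mathcal C$ we have $n\nabla\cdot\mathbf Y=-n-\mathbf Y\cdot\nabla n$. The contribution is therefore

$$
-\tau_*e_v-\pi\sum_j\int_0^{\tau_*}(\mathbf Y\cdot\nabla n)(\mathbf R_j)\,d\tau.
$$

Put $\mathbf X=n\mathbf Y$ and $\mathbf R'_j=d\mathbf R_j/d\tau$. The definitions of $\vartheta$ and $\mathbf u$ give

$$
\int(\vartheta\,\nabla\cdot\mathbf X+\mathbf X\cdot\mathbf u)=\sum_jq_j\int_0^{\tau_*}\!d\tau\int\nabla\theta(\mathbf r-\mathbf R_j)\cdot\left[(\mathbf R_j'\cdot\nabla)\mathbf X-\mathbf R_j'\,\nabla\cdot\mathbf X\right].
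$$

The bracket equals $\nabla^\perp(\mathbf R_j'\times\mathbf X)$. Since ${\rm curl}\,\nabla\theta=2\pi\delta$, the inner integral is $-2\pi\mathbf R'_j\times\mathbf X(\mathbf R_j)$. By Eq. (2), this is $-\pi q_j(\mathbf Y\cdot\nabla n)(\mathbf R_j)$. The vortices therefore contribute

$$
-\tau_*e_v+\int\vartheta(f-n)+\int n\mathbf Y\cdot\mathbf u.
$$

Inserting the three contributions in Eq. (S16), and using Eq. (S13), gives

$$
\int f(P+K+\vartheta+\Phi)=\int n(P+K+\vartheta)+\tau_*(e_0+e_v)+o(1).
$$

By Eqs. (S6) and (S15), the right side equals $\beta-s\tau_*+\int n\vartheta+o(1)$. The edge and vortex energies have cancelled. Test functions of unit integral span $C_c^\infty(B)$, so

$$
P+K+\vartheta+\Phi-\beta+\gamma/N\rightharpoonup0\quad\text{in }B. \tag{S17}
$$

## Recovering the condensate phase

It remains to relate $P+K$ to the phase of $\psi$, and to strengthen Eq. (S17) so that it can be exponentiated. All norms in this section are taken on disks with closure in $D\setminus\mathcal C$.

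*Smoothing at the healing length.* At each $\tau$, uniformly for $|\mathbf y|\le2\varepsilon$,

$$
\|\nabla\psi(\cdot+\mathbf y)-\nabla\psi\|_2+\|\sigma(\cdot+\mathbf y)-\sigma\|_2=o(\sqrt\Lambda). \tag{S18}
$$

Indeed, let $(\tilde\sigma,\tilde\varphi)$ be a finite mode truncation of the linear wave. By Eq. (S12), $\sigma/\sqrt\Lambda$ and $\nabla\psi/\sqrt\Lambda$ differ in $L^2$ from $\tilde\sigma$ and $i\psi\nabla\tilde\varphi$ by at most the truncation error plus $o(1)$. Translation changes these approximations by $o(1)$, because $\|\psi(\cdot+\mathbf y)-\psi\|_2=O(\varepsilon\sqrt\Lambda)$. The truncation error is arbitrarily small, which proves Eq. (S18).

Let $\eta$ be a standard nonnegative mollifier of radius $\varepsilon$, and set

$$
v=\eta*\psi,\qquad c=\eta*(\sigma\psi)-(\eta*\sigma)v,\qquad Z=\eta*\rho-|v|^2.
$$

The GPE becomes

$$
i\partial_tv=-\tfrac12\nabla^2v+\varepsilon^{-1}\left[(\eta*\sigma)v+c\right]. \tag{S19}
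$$

Write $\delta h=h(\mathbf r-\mathbf y)-h(\mathbf r-\mathbf y')$. Then $c$, $Z$ and $\nabla Z$ are the averages of $\frac12\delta\sigma\,\delta\psi$, $\frac12|\delta\psi|^2$ and ${\rm Re}(\delta\psi^*\,\delta\nabla\psi)$ with weight $\eta(\mathbf y)\eta(\mathbf y')$. A further derivative can be placed on the weight at a cost $C/\varepsilon$. Equation (S18) and $\int\nabla\eta=0$ therefore give

$$
\|c\|_1=o(\varepsilon\Lambda),\quad\|Z\|_1=O(\varepsilon^2\Lambda),\quad\|\nabla^2Z\|_1=o(\Lambda),\quad\|\nabla^2v\|_2=o(\sqrt\Lambda/\varepsilon).
$$

Moreover $0\le Z\le C+\varepsilon\,\eta*|\sigma|$, which implies $Z^2\le2CZ+\varepsilon^2(\eta*|\sigma|)^2$. Hence $\||v|^2-n\|_2=O(\varepsilon\sqrt\Lambda)$.

Define the error density

$$
\mathcal E=\big||v|^2-n\big|\,|\nabla^2v|+|c|/\varepsilon+|\nabla^2Z|.
$$

Its $L^1$ norm is $o(\Lambda)$ at each $\tau$, and $O(\Lambda)$ uniformly. Thus $\int_0^T\mathcal E\,dt\to0$ in $L^1$.

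*The Josephson relation.* Wherever $|v|^2\le n/2$, Eq. (S19) gives

$$
\big|\partial_t|v|\big|\le\tfrac12|\nabla^2v|+|c|/\varepsilon\le C\mathcal E.
$$

A fall of $|v|^2$ from $n/2$ to $n/4$ therefore requires $\int_0^T\mathcal E\,dt$ to exceed a fixed positive constant. Initially $|v|^2\to n$ in measure. So, outside a set of vanishing area, $|v|^2\ge n/4$ throughout $[0,T]$.

At the remaining points the phase of $v$ is differentiable in time. We use the identities

$$
{\rm Re}\frac{\nabla^2v}{v}=\frac{{\rm Re}(v^*\nabla^2v)}n+\frac{n-|v|^2}{n}\,{\rm Re}\frac{\nabla^2v}v,\qquad{\rm Re}(v^*\nabla^2v)=\tfrac12\nabla^2(\eta*\rho-Z)-|\nabla v|^2.
$$

With Eq. (S19), they give

$$
\partial_t\arg v=-\frac{\eta*\sigma}\varepsilon+\frac{\eta*\nabla^2\rho}{4n}-\frac{|\nabla v|^2}{2n}+O(\mathcal E).
$$

By Eqs. (S12) and (S18), $\int_0^T|\nabla v|^2dt/2n\to K$ in $L^1$.

Put $\hat\rho=\int_0^T\rho\,dt$ and $Q=P-\nabla^2\hat\rho/4n$. Since $|\nabla\rho|\le2|\psi||\nabla\psi|$, we have $\|\nabla\hat\rho\|_1=O(\Lambda^{-1/2})$. One integration by parts shows that moving $1/n$ inside the convolution costs at most $C\|\nabla\hat\rho\|_1$ in $L^1$. Therefore

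$$
\arg v(T)-\arg v(0)+\eta*Q+K\to0\quad\text{in measure}. \tag{S20}
$$

*Convergence in measure.* Let

$$
F=Q+K+\vartheta+\Phi-\beta+\gamma/N.
$$

Since $Q-P\rightharpoonup0$, Eq. (S17) gives $F\rightharpoonup0$ in $B$. The time-integrated momentum equation in $D$ reads

$$
n\nabla Q=-\mathbf J(T)+\mathbf J(0)-\nabla\cdot A+\tfrac14(\nabla^2\hat\rho)\nabla\ln n.
$$

In $B$ we have $\nabla\vartheta=\mathbf u$, and Eq. (S7) gives $n\nabla K=\tau_*\nabla\cdot\overline\Pi_s$. Together with the equation for $\Phi$, these yield

$$
\nabla\cdot(n\nabla F)=-\nabla\cdot\nabla\cdot(A-\tau_*\overline\Pi_s)+\tfrac14\nabla\cdot\left[(\nabla^2\hat\rho)\nabla\ln n\right].
$$

The right side is a finite sum of derivatives, of order at most two, of functions $G_i$ that tend to zero in $L^1(B)$.

The operator on the left is uniformly elliptic on $B$. Applying a local parametrix gives, on any smaller disk,

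$$
F=\sum_i\mathcal L_iG_i+\mathcal RF,
$$

where the $\mathcal L_i$ are fixed pseudodifferential operators of order at most zero and $\mathcal R$ has a smooth kernel. Since $F\rightharpoonup0$, $\mathcal RF$ tends to zero locally uniformly. The operators $G\mapsto\eta*\mathcal L_iG$ have symbols bounded in $S^0_{1,0}$ uniformly in $\varepsilon$. By (R3), $\eta*F\to0$ locally in measure.

The convolution changes $K$ and $\vartheta$ by $o(1)$ in $L^1$. It changes $\Phi$ by $O(\varepsilon\sqrt\Lambda)$, by Eq. (S14). Equation (S20) therefore becomes

$$
\beta+\arg v(T)-\arg v(0)-(\gamma/N+\vartheta+\Phi)\to0\quad\text{in measure}.
$$

At both end times, $v-\psi\to0$ and $|v|\to\sqrt n$ in measure. The disk was arbitrary and $\mathcal C$ has zero area, so the difference in Eq. (4) tends to zero in measure on $D$. Its modulus is at most $\sqrt{\rho(T)}+\sqrt{\rho(0)}$, which converges in $L^2$. The difference therefore tends to zero in $L^2(D)$, and the theorem is proved. ∎
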